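\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}\newcommand{\B}{\mathbb B}\newcommand{\p}{\mathbb P}
\newcommand{\E}{\mathbf E}\renewcommand{\P}{\mathbf P}
\newcommand{\F}{\mathcal F}\newcommand{\ZZ}{\mathcal Z}\newcommand{\D}{\mathcal D}
\newcommand{\BB}{\mathcal B}\newcommand{\CC}{\mathcal C}\newcommand{\LL}{\mathcal L}
\newcommand{\Sup}{\mathcal S}\newcommand{\Ev}{\mathcal E}\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}\newcommand{\K}{\mathsf K}\newcommand{\dd}{\mathrm d}
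\newcommand{\g}{\mathfrak g}\newcommand{\m}{\mathfrak m}\newcommand{\su}{\mathfrak{su}}

\begin{document}

\title[Persistence of blow-up in 3D NSEs with transport noise]{On the persistence of blow-up in the 3D Navier-Stokes equations with transport noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agresti proved that a suitable transport noise makes the 3D Navier-Stokes equations globally regular with high probability. We show that no smooth transport noise does so almost surely for all data at once, provided the deterministic equations have a backward discretely self-similar singularity, as announced by Alp\"oge and Buckmaster. Almost surely, the smooth data that blow up are dense in $L^2$. For Agresti's noise, of any intensity, every open set of smooth data contains a finite-dimensional disc in which some datum blows up with positive probability. On $\R^3$, the same noise destroys boundedness, with positive probability, for a single deterministic datum that can be taken arbitrarily small. No external force is used.
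\end{abstract}

\maketitle

\section{Introduction}

We study the unforced Navier-Stokes equations (NSEs) with transport noise on $\T^3=\R^3/\Z^3$:
\begin{equation}\label{eq:NS}
\dd u=\big[\Delta u-\p(u\cdot\nabla u)\big]\,\dd t+\sum_{i=1}^m\p(\sigma_i\cdot\nabla u)\circ\dd W^i,\qquad u(0)=u_0 .
\end{equation}
Here $\p$ is the Helmholtz projection, the $\sigma_i$ are smooth divergence-free vector fields, and the $W^i$ are independent Brownian motions. The noise conserves kinetic energy.

Given a ball of subcritical data and $\varepsilon>0$, Agresti \cite{A} constructs $\sigma_i$ such that the solution from each datum in the ball is global with probability at least $1-\varepsilon$. One would like to take $\varepsilon=0$, and to treat all data with one noise. The strongest outcome would be a global stochastic flow: outside a single null set, every smooth datum has a global solution. We rule this out under the following assumption on the deterministic equations.

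\begin{assumption}[Discretely self-similar singularity]\label{ass}
There are $\Lambda>1$, an orthogonal matrix $O$, and a smooth divergence-free solution $U\not\equiv0$ of $\partial_tU=\Delta U-\p(U\cdot\nabla U)$ on $(-\infty,0)\times\R^3$ such that, for all $j\ge0$,
\begin{equation}\label{eq:U}
U(t,x)=\Lambda O^{-1}U(\Lambda^2t,\Lambda Ox),\qquad|\nabla^jU(t,x)|\le C_j\big(|x|+\sqrt{-t}\big)^{-1-j}.
\end{equation}
\end{assumption}

\begin{theorem}[Persistence of blow-up -- Informal statement of the results of Section \ref{s:statements}]\label{t:intro}
Suppose that Assumption \ref{ass} holds.
\begin{enumerate}[{\rm(1)}]
\item For every choice of the $\sigma_i$, almost surely, the smooth data from which \eqref{eq:NS} blows up are dense in $L^2$.
\item For the noise of \cite{A}, of any intensity, every nonempty open set of smooth data contains a finite-dimensional disc in which, with positive probability, some datum blows up.
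\item For the same noise on $\R^3$, there is an arbitrarily small deterministic datum in $C^\infty_b$ from which no solution stays bounded on $[0,1]$ almost surely.
\end{enumerate}
\end{theorem}

Without noise, small data give global solutions on $\T^3$ and bounded solutions on $[0,1]\times\R^3$. In (2) and (3), the noise that prevents blow-up in \cite{A} is therefore its cause.

The theorem has two limitations. It is conditional on Assumption \ref{ass}. Moreover, on $\T^3$ the singular datum depends on the path of the noise, and we do not decide whether a \emph{fixed} periodic datum can blow up with positive probability. For generic fixed data we prove that high moments are infinite (Corollary \ref{cor:tails}).

\subsection{Comparison with the deterministic 3D NSEs}
OpenAI \cite{O} constructed a singularity with smooth forcing, and Lei and Ren \cite{LR} simplified the proof. That singularity is of Type II, and our method does not apply to it. Alp\"oge and Buckmaster \cite{AB} have announced unforced Type I blow-up through a backward discretely self-similar profile. We rely on the account of their result in \cite[Section 1.3]{LR}, and have verified neither the construction nor the bounds \eqref{eq:U} for their profile. This is why we state an assumption.

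The bounds for $j\ge1$ follow from the one for $j=0$ by interior regularity. For $O=\mathrm{Id}$, the latter is automatic if $U\in C((-\infty,0);L^p)$ for some $p\in[3,\infty)$, by Chae and Wolf \cite{CW}. We assume nothing about the stability of $U$.

\subsection{Related works}
For linear transport equations, regularization by transport noise comes with a global flow \cite{FGP}. For the 3D NSEs, the high-probability results of \cite{FL,A,ABL,Zh} rest on Galeati's scaling limit \cite{G}. Regularization by It\^o noises that do not conserve energy is studied in \cite{BK}.

Finite-dimensional SDEs can lack a global flow even when each solution is almost surely global \cite{LS}. For stochastic Schr\"odinger equations, noise-induced blow-up was obtained through controllability in \cite{dBD}, and pathwise blow-up solutions were built in \cite{SZ}. We borrow the reduction to finitely many unstable modes, closed by a topological argument, from the work on heat equations in \cite{BrK,MZ}. Generating new directions by Lie brackets is classical in control theory; see \cite{AS} for additive controls of the NSEs.

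\section{Proof outline}

\subsection{Renormalization and unstable directions}
At distance $1/L$ from a point, a smooth noise is a random translation up to an error of order $1/L$. In a frame that follows this translation, the rescaled equation is close to the deterministic one. In $\dot H^1$, the linearized renormalization map at $U$ is a contraction plus a compact operator, so it has only finitely many unstable directions (Section \ref{s:linear}). The noise excites them at every scale. Brouwer's theorem then selects a datum, in a fixed disc, for which all these excitations cancel (Section \ref{s:disc}).

Away from the singular point, the noise is not a small perturbation of the Laplacian. There we use only an energy inequality, and we compare with the deterministic linearization in the weak topology.

\subsection{Small data}
The disc just described is large in $H^1$, but small in $L^2$. We show that the operators $\p(\sigma_i\cdot\nabla)$ generate every rotation of finitely many Fourier modes (Section \ref{s:rotations}). This result is unconditional. It lets the noise carry a small smooth disc close to the singular one, with positive probability.

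\subsection{Notation}
We write $\T_L$ for a cubic torus of side $L\ge1$, in any orientation, and identify the ball $B_{L/2}$ with a subset of it. We put $\|w\|_j=\|\nabla^jw\|_{L^2}$. Let $V_L$ be the space of divergence-free, mean-zero fields in $H^1(\T_L)$, with norm $\|\cdot\|_1$ and scalar product $\langle\cdot,\cdot\rangle_1$. Let $V=V_1$, and let $V^\infty$ be the Fr\'echet space of smooth elements of $V$. Let $X$ be the space of divergence-free $w\in L^6(\R^3)$ with $\|w\|_1<\infty$. On a given time interval,
\[
\|w\|_{\ZZ}=\sup_s\|w(s)\|_1+\Big(\int\|w\|_2^2\,\dd s\Big)^{1/2}.
\]
We set $B(v,w)=\p(v\cdot\nabla w)$, $T_\sigma=\p(\sigma\cdot\nabla)$ and $T_i=T_{\sigma_i}$. By the Sobolev and Agmon inequalities, uniformly in $L$,
\begin{equation}\label{eq:B}
\|w\|_{L^6}\lesssim\|w\|_1,\qquad\|B(v,w)\|_0+\|B(w,v)\|_0\lesssim\|v\|_1\|w\|_1^{1/2}\|w\|_2^{1/2}.
\end{equation}

\section{Preliminaries}

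\subsection{The structure of the noise}
We call the noise \emph{saturating} if there is a finite symmetric set $\N\subset\Z^3\setminus\{0\}$, generating the group $\Z^3$, such that the span of the $\sigma_i$ contains
\[
\alpha\cos(2\pi k\cdot x)\quad\text{and}\quad\alpha\sin(2\pi k\cdot x)\qquad\text{for all }k\in\N,\ \alpha\in k^\perp.
\]
The noises of \cite{A} act on all modes with $N\le|k|\le2N$. They are saturating for every $N\geq 1$ and every intensity.

After rescaling, we will meet \eqref{eq:NS} on $\T_L$ with coefficients satisfying
\begin{equation}\label{eq:sigma}
\textstyle\sum_i\|\nabla^j\sigma_i\|_{L^\infty}\le\Sigma L^{-j},\qquad j=0,1,2,
\end{equation}
where $\Sigma$ is fixed by the original noise.

\subsection{The enstrophy balance}
For divergence-free $\sigma,v,w$, an integration by parts gives
\[
q_\sigma(v,w):=\langle T_\sigma v,w\rangle_1+\langle v,T_\sigma w\rangle_1=\sum_{j,l}\int(\partial_j\sigma^l+\partial_l\sigma^j)\,\partial_lv\cdot\partial_jw .
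\]
For divergence-free $\eta$ we have $T_\eta w=\eta\cdot\nabla w-\nabla\pi$, where $\Delta\pi=\sum\partial_j\eta^l\partial_lw^j$. Hence $\|\pi\|_2\lesssim\|\nabla\eta\|_\infty\|w\|_1$. The terms of $q_\sigma(\eta\cdot\nabla w,w)$ that contain $\nabla^2w$ form a derivative along $\eta$, which we integrate by parts. This yields
\begin{equation}\label{eq:q}
\begin{aligned}
|q_\sigma(v,w)|&\lesssim\|\nabla\sigma\|_\infty\|v\|_1\|w\|_1,\\
|q_\sigma(T_\eta w,w)|&\lesssim\big(\|\nabla\sigma\|_\infty\|\nabla\eta\|_\infty+\|\nabla^2\sigma\|_\infty\|\eta\|_\infty\big)\|w\|_1^2.
\end{aligned}
\end{equation}
Suppose now that \eqref{eq:sigma} holds and that
\begin{equation}\label{eq:lin}
\dd w=\Big(\Delta w+\tfrac12\sum_iT_i^2w+f\Big)\dd s+\sum_i(T_iw+g_i)\,\dd W^i .
\end{equation}
Since $\langle T_i^2w,w\rangle_1+\|T_iw\|_1^2=q_{\sigma_i}(T_iw,w)$, It\^o's formula gives
\begin{equation}\label{eq:ito}
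\dd\|w\|_1^2+2\|w\|_2^2\,\dd s=\big(2\langle f,w\rangle_1+r\big)\dd s+\sum_im_i\,\dd W^i .
\end{equation}
With $\bar g=\sum_i\|g_i\|_1$, the remainders satisfy
\[
|r|\lesssim\tfrac{\Sigma^2}{L^2}\|w\|_1^2+\bar g\big(\Sigma\|w\|_2+\tfrac\Sigma L\|w\|_1+\bar g\big),\qquad\sum_i|m_i|\lesssim\big(\tfrac\Sigma L\|w\|_1+\bar g\big)\|w\|_1 .
\]

\subsection{Truncated equations and the local flow}
Fix a smooth $\phi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $K\ge1$ and a deterministic Lipschitz path $h$ in $\R^m$, consider
\begin{equation}\label{eq:cut}
\dd v=\big[\Delta v-\phi(\|v\|_1/K)B(v,v)\big]\dd s+\sum_iT_iv\circ\dd(W^i+h^i).
\end{equation}
Unless stated otherwise, $h=0$.

\begin{lemma}[Lipschitz dependence on the data]\label{l:lip}
For each datum in $V_L$, equation \eqref{eq:cut} has a unique global solution. For $p\ge2$, any two solutions on $[0,1]$ satisfy
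\[
\E\|v-v'\|_{\ZZ}^p\le C\,\E\|v(0)-v'(0)\|_1^p ,
\]
where $C$ depends only on $p$, $K$, and upper bounds for $\Sigma/L$ and $\|\dot h\|_{L^1}$.
\end{lemma}

\begin{proof}
Well-posedness follows from the variational theory \cite{AV1} for the triple $H^2\subset H^1\subset L^2$; the coercivity is provided by \eqref{eq:B} and \eqref{eq:ito}.

Let $\zeta=\mathbf 1_{\{\|v\|_1\le2K\}}\|v\|_2$. Apply It\^o's formula to the bounded concave function $x/(1+x)$ of $x=\|v\|_1^2$. By \eqref{eq:ito}, $\int_0^1\zeta^2$ is at most a constant plus a martingale with bounded quadratic variation. So it has all exponential moments, conditionally on the data. Define $\zeta'$ in the same way for $v'$.

Let $w=v-v'$, and call $\phi,\phi'$ the two values of the cutoff. If $\|v\|_1\le\|v'\|_1$, write the difference of the nonlinearities as
\[
(\phi-\phi')B(v,v)+\phi'\big[B(w,v)+B(v',w)\big],
\]
and argue symmetrically otherwise. Its $L^2$ norm is at most $C(\zeta+\zeta')^{1/2}\|w\|_1+C\|w\|_1^{1/2}\|w\|_2^{1/2}$. Therefore
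\[
\dd\|w\|_1^2+\|w\|_2^2\,\dd s\le C(1+|\dot h|+\zeta+\zeta')\|w\|_1^2\,\dd s+\sum_im_i\,\dd W^i,\qquad\sum_i|m_i|\le C\|w\|_1^2 .
\]
It\^o's formula for $\log(\epsilon+\|w\|_1^2)$, with $\epsilon\downarrow0$, bounds all conditional moments of $\sup\|w\|_1/\|w(0)\|_1$. Integrating the last inequality and using the Burkholder-Davis-Gundy (BDG) inequality gives the bound for $\int\|w\|_2^2$.
\end{proof}

Letting $K\to\infty$ gives the maximal solution $(u,\tau)$ of \eqref{eq:NS}. If $\tau<\infty$, then $\|u(t)\|_1$ is unbounded on $[0,\tau)$. We set
\[
\Sup_T(u_0)=\sup_{t<T\wedge\tau}\|u(t)\|_{L^6}.
\]

Let $\B$ be the closed unit ball of $\R^D$, and let $\Psi:\B\to V$ be H\"older continuous. By Lemma \ref{l:lip} and Kolmogorov's criterion, for each integer $K$ the truncated solutions with data $\Psi(a)$ have a version that is continuous in $a$, with values in $\ZZ$. As long as their norm stays below the smaller level, these versions agree for rational $a$, hence for all $a$. They define the \emph{local flow} $(u^a,\tau^a)_{a\in\B}$, as in \cite{Ku}. For each $a$, this is a version of the maximal solution. Almost surely, $\{(a,t):t<\tau^a\}$ is open and $u^a(t)$ is continuous on it.

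A \emph{disc} is an affine map $\B\to V^\infty$. The \emph{blow-up event} of $\Psi$ is
\[
\Ev_T(\Psi)=\Big\{\sup_{a\in\B\cap\mathbb Q^D}\Sup_T(\Psi(a))=\infty\Big\}.
\]
It involves only countably many It\^o solutions. By compactness of $\B$, on $\Ev_T(\Psi)$ we have $\tau^a\le T$ for some $a\in\B$.

\section{Statement of the main results}\label{s:statements}

Assumption \ref{ass} is in force from now on, except in Section \ref{s:rotations}. The dimension $D$ of the discs and the exponent $\beta$ below depend only on $U$.

\begin{theorem}[Blow-up for every smooth transport noise]\label{t:all}
For every noise and every $u_*\in V^\infty$, there are a constant $C$ and, for all large $L$, discs $\Psi_L$ such that
\[
\sup_{a\in\B}\|\Psi_L(a)-u_*\|_{L^2}\le CL^{-1/4},\qquad\P\big(\Ev_{L^{-2}}(\Psi_L)\big)\ge1-C/L .
\]
Moreover, with probability at least $1-C/L$, there is $a_*\in\B$ with
\begin{equation}\label{eq:rate}
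\tau^{a_*}=L^{-2},\qquad\|\nabla u^{a_*}(t)\|_{L^2}\eqsim(L^{-2}-t)^{-1/4}.
\end{equation}
In particular, almost surely and for every $T>0$, the smooth data at which the local flow blows up before time $T$ are $L^2$-dense in $V$.
\end{theorem}

\begin{theorem}[Noise-induced blow-up near every datum]\label{t:small}
Let the noise be saturating and let $T>0$. Every nonempty open set $\mathcal O\subset V^\infty$ contains a disc $\Psi$ with $\P(\Ev_T(\Psi))>0$.
\end{theorem}

This applies to each noise of \cite[Theorem 4.1]{A} and to the very ball for which it was chosen. There is no conflict: \cite{A} bounds the probability of blow-up and does not claim that it vanishes.

\begin{corollary}[Polynomial tails]\label{cor:tails}
In the setting of Theorem \ref{t:small}, there is $c>0$ such that
\[
\sup_{u_0\in\mathcal O}\P\big(\Sup_T(u_0)>\lambda\big)\ge c\lambda^{-\beta}\qquad\text{for all }\lambda\ge1.
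\]
For $u_0$ in a dense $G_\delta$ subset of $V^\infty$, one has $\E\,\Sup_T(u_0)^{\beta+1}=\infty$ for all $T>0$.
\end{corollary}

For the last result, extend the $\sigma_i$ periodically to $\R^3$, and let $\omega(x)=(1+|x|^2)^{-2}$. A \emph{bounded solution} up to a finite stopping time $\vartheta$ is an adapted, divergence-free solution of the It\^o form of \eqref{eq:NS} with paths in
\[
C([0,\vartheta];L^2_\omega)\cap L^2(0,\vartheta;H^1_\omega)\cap L^\infty((0,\vartheta)\times\R^3).
\]
The meaning of $\p$ on these spaces is recalled in Subsection \ref{ss:R3}.

\begin{theorem}[A deterministic datum on the whole space]\label{t:R3}
Let $T>0$, $\varepsilon\in(0,1)$ and $k\in\mathbb N$.
\begin{enumerate}[{\rm(1)}]
\item For every noise, there is a divergence-free $u_0\in C^\infty_b(\R^3)$ such that every bounded solution from $u_0$ has $\P(\vartheta\ge T)\le\varepsilon$.
\item For every saturating noise, there are $c>0$ and a divergence-free $u_0\in C_b^\infty(\R^3)$, with $\|u_0\|_{C^k}\le\varepsilon$, such that every bounded solution from $u_0$ has $\P(\vartheta\ge T)\le1-c$.
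\end{enumerate}
\end{theorem}

This is a non-existence statement, and it uses no local theory on $\R^3$. The loss of boundedness may occur at spatial infinity.

\section{The renormalized linearization}\label{s:linear}

In this section, time runs in $[0,s_*]$ with $s_*=1-\Lambda^{-2}$. Put
\[
\bar U(s)=U(s-1),\qquad\D w(y)=\Lambda^{-1}Ow(\Lambda^{-1}O^{-1}y).
\]
Then $\D\bar U(s_*)=\bar U(0)$ and $\|\D w\|_1=\Lambda^{-1/2}\|w\|_1$. Also $\bar U(s)\neq0$ for all $s$, by forward uniqueness and self-similarity.

\subsection{Finitely many unstable directions}
Let $\BB w=\bar U\cdot\nabla w+w\cdot\nabla\bar U$. By \eqref{eq:U} and \eqref{eq:B},
\begin{equation}\label{eq:tail}
\|\BB w\|_{L^2(|y|>r)}\le C_0(1+r)^{-1}\|w\|_1,\qquad r\ge0.
\end{equation}
Hence, for each $z\in X$, the problem $\partial_sw=\Delta w-\p\BB w$, $w(0)=z$, has a unique solution $w^z$, and $\|w^z\|_\ZZ\lesssim\|z\|_1$. We shall use the following fact twice.
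\begin{itemize}
\item[$(*)$] If $(w_n)$ is bounded in $\ZZ$ and $w_n(s)\rightharpoonup w(s)$ in $H^1_{\rm loc}$ for every $s$, then $\BB w_n\to\BB w$ in $L^2_sL^2_y$.
\end{itemize}
Indeed, Rellich's theorem and dominated convergence give convergence in $L^2_sL^2_{\rm loc}$. Interpolation with the $L^2_s\dot H^2$ bound gives it in $L^2_sH^1_{\rm loc}$, and \eqref{eq:tail} controls the tails.

By $(*)$, the operator $\K:X\to L^2_sL^2_y$, $\K z=\BB w^z$, is compact. By Duhamel's formula, $z\mapsto\D w^z(s_*)$ is a compact perturbation of $\D e^{s_*\Delta}$, whose norm is at most $\Lambda^{-1/2}$. Outside the disc of that radius, its spectrum therefore consists of isolated eigenvalues of finite multiplicity. We fix $\kappa\in(0,1/4)$ such that
\[
Az=\Lambda^\kappa\D w^z(s_*)
\]
has no spectrum on the unit circle. Let $X=X_u\oplus X_s$ be the unstable and stable splitting, with projections $P_u,P_s$. The dimension $D$ of $X_u$ is finite, and it is positive because of the translation modes $\partial_j\bar U(0)$. We identify $X_u$ isometrically with $\R^D$.

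Fix $\gamma<1$ larger than both $\Lambda^{\kappa-1/2}$ and the spectral radius of $A|_{X_s}$. The seminorm
\begin{equation}\label{eq:semi}
|z|_*=\sum_{j\ge0}\gamma^{-j}\|\K A^jP_sz\|\qquad\text{satisfies}\qquad|Az|_*=\gamma\big(|z|_*-\|\K P_sz\|\big).
\end{equation}
It is bounded on $X$. Since $\K$ is compact, $|z_n|_*\to0$ whenever $z_n\rightharpoonup0$.

\subsection{Localization to large tori}
Let $L>16$ and $R=\sqrt L$. Let $\chi$ be a standard cutoff between $B_R$ and $B_{2R}$. For divergence-free $w$, put
\[
\CC_Lw=\chi w-\mathrm{Bog}(\nabla\chi\cdot w),
\]
where $\mathrm{Bog}$ is Bogovskii's right inverse of the divergence on $B_{2R}\setminus\overline{B_R}$. The field $\CC_Lw$ is divergence-free, equals $w$ on $B_R$, and vanishes outside $B_{2R}$. By scaling and \eqref{eq:B}, the maps $\CC_L:V_L\to X$ are bounded uniformly in $L$.

We regard $U_L=\CC_L\bar U$ as a field on $\T_L$. It satisfies $|\nabla^jU_L|\lesssim_j(1+|y|)^{-1-j}$. Thus \eqref{eq:tail} also holds for $\BB_Lw=U_L\cdot\nabla w+w\cdot\nabla U_L$. Moreover,
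\begin{equation}\label{eq:res}
\|U_L-\bar U\|_1\lesssim L^{-1/4},\qquad\|\partial_sU_L-\Delta U_L+B(U_L,U_L)\|_0\lesssim L^{-1/2}.
\end{equation}
The first bound is immediate. For the second, let $\Pi$ be the pressure of $\bar U$. Since $\bar U\in L^4$ and $|y|^2$ is an $A_2$ weight, we have $\Pi,|y|\nabla\Pi\in L^2$. Hence $\|\partial_s\bar U\|_{L^2(|y|>R)}\lesssim R^{-1}$. The residual is the Helmholtz projection of
\[
\partial_sU_L-\Delta U_L+U_L\cdot\nabla U_L+\nabla(\chi\Pi).
\]
This field vanishes on $B_R$, and each of its terms is $O(R^{-1})$ in $L^2(|y|>R)$.

For $w\in V_L$, we define
\[
\xi(w)=P_u\CC_Lw,\qquad\LL(w)=\|w\|_1+|\CC_Lw|_* .
\]

\subsection{One step improvement}
Fix a sequence $(\varphi_j)$ of divergence-free fields in $C^\infty_{\rm c}(\R^3)$ that is dense among all such fields for the norm of $L^{6/5}\cap L^2$.

\begin{definition}[Accurate paths]\label{d:acc}
A continuous path $w$ in $V_L$ is \emph{$N$-accurate} if $L\ge N$, the fields $\varphi_1,\dots,\varphi_N$ are supported in $B_{\sqrt L}$, and, for all $s\le s_*$ and $j\le N$,
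\begin{gather}
\|w(s)\|_1^2+\frac12\int_0^s\|w\|_2^2\le\|w(0)\|_1^2+\int_0^s\|\BB_Lw\|_0^2+\frac1N,\label{eq:acc0}\\
\Big|\langle w(s)-w(0),\varphi_j\rangle-\int_0^s\langle\Delta w-\BB_Lw,\varphi_j\rangle\Big|\le\frac1N.\label{eq:acc1}
\end{gather}
\end{definition}

By \eqref{eq:tail} and Gronwall's lemma, \eqref{eq:acc0} implies
\begin{equation}\label{eq:gron}
\|w\|_\ZZ\le C_1(\|w(0)\|_1+1),
\end{equation}
where $C_1$ depends only on $U$.

\begin{lemma}[One step improvement]\label{l:step}
For all $M,\epsilon>0$ there is $N$ with the following property. Let $w$ be $N$-accurate, with $\|w(0)\|_1\le M$. Let $w^+\in V_{\Lambda L}$ satisfy $\|w^+-\Lambda^\kappa\D w(s_*)\|_1\le1/N$. Then
\[
|\xi(w^+)-A\xi(w(0))|\le\epsilon,\qquad\LL(w^+)\le\gamma\LL(w(0))+\|\K\|\,|\xi(w(0))|+1 .
\]
\end{lemma}

\begin{proof}
Suppose that $(w_N,w_N^+)$ are counterexamples on tori of side $L_N\ge N$. Put $z_N=\CC_{L_N}w_N(0)$ and $z_N^+=\CC_{\Lambda L_N}w_N^+$. Along a subsequence, $z_N\rightharpoonup z$ in $X$.

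By \eqref{eq:gron} and \eqref{eq:acc1}, along a further subsequence each $\langle w_N(s),\varphi_j\rangle$ converges uniformly in $s$. Every local weak limit of $w_N(s)$ belongs to $X$, and an element of $X$ is determined by its pairings with the $\varphi_j$. So $w_N(s)\rightharpoonup w(s)$ in $H^1_{\rm loc}$ for every $s$. The proof of $(*)$ gives $\BB_{L_N}w_N\to\BB w$ in $L^2_sL^2_y$. Passing to the limit in \eqref{eq:acc1} shows that $w=w^z$.

It follows that $z_N^+\rightharpoonup Az$, and so $z_N^+-Az_N\rightharpoonup0$. Since $P_u$ has finite rank, the first assertion holds for large $N$. We also get $|z_N^+|_*\le|Az_N|_*+o(1)$. Moreover, $\K z_N\to\K z=\lim\BB_{L_N}w_N$, so \eqref{eq:acc0} gives
\[
\|w_N^+\|_1\le\gamma\big(\|w_N(0)\|_1+\|\K P_sz_N\|+\|\K P_uz_N\|\big)+o(1).
\]
Add the last two bounds. By \eqref{eq:semi}, the terms $\gamma\|\K P_sz_N\|$ cancel. The second assertion thus holds for large $N$ too, a contradiction.
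\end{proof}

\section{Blow-up at a random point of a fixed disc}\label{s:disc}

We choose the constants once and for all:
\begin{itemize}
\item $\epsilon\in(0,1)$ satisfies $\epsilon\sum_{j\ge0}\|(A|_{X_u})^{-j}\|\le1$;
\item $J$ is a linear map from $X_u$ into the divergence-free fields in $C^\infty_{\rm c}(\R^3)$, such that $\|J\|\le2$ and $|P_uJa-a|\le\epsilon/2$ on $\B$;
\item $M\ge(\|\K\|+1)/(1-\gamma)$ satisfies $\LL(w)\le M$ whenever $\|w\|_1\le3$;
\item $N$ is given by Lemma \ref{l:step}, and $K=2+\sup_{L,s}\|U_L(s)\|_1$.
\end{itemize}
The map $J$ exists by density of such fields in $X$. For large $L$, we define the disc
\begin{equation}\label{eq:bL}
b_L(a)(x)=L\,\big[U_L(0)+L^{-\kappa}Ja\big](Lx),\qquad\text{so that}\quad\|b_L(a)\|_{L^2(\T^3)}\lesssim L^{-1/4}.
\end{equation}

\begin{proposition}[Robust blow-up of the disc]\label{p:disc}
For every noise there are $L_0$ and $C$ with the following property. Let $L\ge L_0$ and
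\begin{equation}\label{eq:close}
\|\Psi-b_L\|_{C^{1/2}(\B;V)}\le L^{1/4}.
\end{equation}
With probability at least $1-C/L$, the event $\Ev_{L^{-2}}(\Psi)$ occurs and \eqref{eq:rate} holds for some $a_*\in\B$. Moreover, for some $c_L>0$ independent of $\Psi$,
\begin{equation}\label{eq:fub}
\int_\B\P\big(\Sup_{L^{-2}}(\Psi(a))>\lambda\big)\,\dd a\ge c_L\lambda^{-\beta},\qquad\lambda\ge1 .
\end{equation}
\end{proposition}

\subsection{The noise at a single scale}
Let $v$ solve \eqref{eq:cut} on $\T_L$, with coefficients satisfying \eqref{eq:sigma}. Put
\begin{equation}\label{eq:frame}
Y_s=\sum_i\sigma_i(0)W^i_s,\qquad w(s)=L^\kappa\big[v(s,\cdot-Y_s)-U_L(s)\big].
\end{equation}

\begin{lemma}[Accuracy with overwhelming probability]\label{l:prob}
Let $L$ be large in terms of $\Sigma$, $m$ and $U$. If $v(0)$ is deterministic and $\|w(0)\|_1\le M+1$, then $w$ is $2N$-accurate with probability at least $1-e^{-\sqrt L}$.
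\end{lemma}

\begin{proof}
Let $T_i^0=\sigma_i(0)\cdot\nabla$, $Z_s=U_L(s,\cdot+Y_s)$ and $\hat w=L^\kappa(v-Z)$, which is a translate of $w$. We stop when $|Y_s|$ reaches $\sqrt L$, or when $\|w\|_1$ reaches $C_1(M+2)+1$. Until then the truncation is inactive. By It\^o's formula for $Z$, the process $\hat w$ solves \eqref{eq:lin} with
\[
f=-\p(Z\cdot\nabla\hat w+\hat w\cdot\nabla Z)-L^{-\kappa}B(\hat w,\hat w)+f_0,\qquad g_i=L^\kappa(T_i-T_i^0)Z.
\]
Here $L^{-\kappa}f_0$ is $\frac12\sum_i(T_i^2-(T_i^0)^2)Z$ minus the translated residual in \eqref{eq:res}.

On $B_{3\sqrt L}$, which contains the support of $Z$, we have $|\sigma_i-\sigma_i(0)|\lesssim L^{-1/2}$. Together with the identity $T_i^2-(T_i^0)^2=T_i(T_i-T_i^0)+(T_i-T_i^0)T_i^0$, this gives
\[
\|f_0\|_0+\sum_i\|g_i\|_1\lesssim L^{\kappa-1/2}.
\]
Insert this in \eqref{eq:ito}, and use \eqref{eq:B} and $2\|\BB_Lw\|_0\|w\|_2\le\|\BB_Lw\|_0^2+\|w\|_2^2$. We obtain \eqref{eq:acc0}, with $1/N$ replaced by a deterministic $o(1)$ plus a martingale whose integrand is $O(L^{\kappa-1/2})$.

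Next, for $j\le2N$, let $\psi=\varphi_j(\cdot+Y_s)$, so that $\langle w,\varphi_j\rangle=\langle\hat w,\psi\rangle$. The operators $T_i$ and $T_i^0$ are skew-symmetric in $L^2$. Hence
\begin{align*}
\dd\langle\hat w,\psi\rangle={}&\langle\Delta\hat w+f,\psi\rangle\,\dd s+\sum_i\big\langle(T_i-T_i^0)\hat w+g_i,\psi\big\rangle\,\dd W^i\\
&+\sum_i\Big[\tfrac12\langle T_i\hat w,(T_i^0-T_i)\psi\rangle+\tfrac12\langle(T_i-T_i^0)\hat w,T_i^0\psi\rangle+\langle g_i,T_i^0\psi\rangle\Big]\dd s .
\end{align*}
Since $\psi$ is supported in $B_{3\sqrt L}$, every summand is $O(L^{\kappa-1/2})$. Also $L^{-\kappa}\langle B(\hat w,\hat w),\psi\rangle=O(L^{-\kappa})$. So \eqref{eq:acc1} holds with an error of the same form as before.

By the exponential martingale inequality, outside an event of probability $C\exp(-cL^{1-2\kappa})$, all the errors are at most $1/(2N)$ and $\sup|Y|<\sqrt L$. On the remaining event, \eqref{eq:gron} shows that we never stop. Finally, $1-2\kappa>1/2$.
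\end{proof}

\subsection{Iteration -- Proof of Proposition \ref{p:disc}}
\emph{Step 1: Rescaling.} Let $L_n=\Lambda^nL$ and $t_n=L^{-2}-L_n^{-2}$. On $[t_n,t_{n+1}]$ we use the variables
\[
v_n(s,y)=L_n^{-1}O^nu\big(t_n+L_n^{-2}s,\ x_n+L_n^{-1}O^{-n}y\big),\qquad s\in[0,s_*],\quad y\in\T_{L_n}.
\]
In these variables, \eqref{eq:NS} keeps its form, with Brownian motions $L_n(W^i_{t_n+s/L_n^2}-W^i_{t_n})$ and coefficients satisfying \eqref{eq:sigma} for $L_n$. Let $Y^n$ be the corresponding process in \eqref{eq:frame}. The centres are
\[
x_0=0,\qquad x_{n+1}=x_n-L_n^{-1}O^{-n}Y^n_{s_*}.
\]
They are adapted and do not depend on $a$.

We define $v_n^a$ for all $n$ and $a$ by solving the \emph{truncated} equation \eqref{eq:cut} at each scale. We start from the rescaling of $\Psi(a)$ and continue with
\[
v^a_{n+1}(0)=\D\big[v_n^a(s_*,\cdot-Y^n_{s_*})\big].
\]
As long as the truncation is inactive, this is the rescaled solution of \eqref{eq:NS}. Let $w_n^a$ be given by \eqref{eq:frame} with $L_n$ in place of $L$. By \eqref{eq:close} and \eqref{eq:res},
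\begin{equation}\label{eq:trans}
\|w_0^a(0)-Ja\|_1\le L^{\kappa-1/4},\qquad\|w^a_{n+1}(0)-\Lambda^\kappa\D w_n^a(s_*)\|_1\lesssim L_n^{\kappa-1/4}.
\end{equation}

\emph{Step 2: One good event for all $a$ and $n$.} Take $p=8D$ and $L\ge\max(\Sigma,\Lambda)$. Lemma \ref{l:lip}, applied conditionally on $\F_{t_n}$, gives
\[
\E\|v_n^a-v_n^{a'}\|_\ZZ^p\le C^{n+1}|a-a'|^{p/2},
\]
where $C$ depends only on $U$. By Kolmogorov's criterion, there are versions that are continuous in $a$. By Markov's inequality, there is $b=b(U)$ such that, outside an event of probability $1/L_n$,
\begin{equation}\label{eq:hold}
\|v_n^a-v_n^{a'}\|_\ZZ\le L_n^b|a-a'|^{1/4}\qquad\text{for all }a,a'\in\B.
\end{equation}
Choose a $\delta_n$-net of $\B$, where $\delta_n=L_n^{-4(b+1)}$, with at most $C\delta_n^{-D}$ points. Apply Lemma \ref{l:prob} at each of these points, conditionally on $\F_{t_n}$. Summing over $n$, we find an event $\Omega_0$, with
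\[
\P(\Omega_0^c)\le\sum_n\big(L_n^{-1}+C\delta_n^{-D}e^{-\sqrt{L_n}}\big)\le C/L ,
\]
on which two things hold for all $n$. First, \eqref{eq:hold} holds. Second, $w_n^{a'}$ is $2N$-accurate at each net point $a'$ with $\|w_n^{a'}(0)\|_1\le M+1$.

Every $a\in\B$ has a net point $a'$ with $\|w_n^a-w_n^{a'}\|_\ZZ\le L_n^{\kappa-1}$. The expressions in Definition \ref{d:acc} are Lipschitz on bounded sets of $\ZZ$, uniformly in the size of the torus. Therefore, on $\Omega_0$ and for $L$ large,
\begin{equation}\label{eq:good}
\|w_n^a(0)\|_1\le M\quad\Longrightarrow\quad w_n^a\text{ is $N$-accurate},\qquad\text{for all }n\ge0,\ a\in\B.
\end{equation}

\emph{Step 3: Choice of the parameter.} Fix a point of $\Omega_0$, and write $\xi_n(a)=\xi(w_n^a(0))$. Let $\varrho$ be the radial retraction of $X_u$ onto its closed ball of radius $\epsilon$. Define the continuous maps
\[
e_{-1}(a)=\xi_0(a)-a,\qquad e_n(a)=\varrho\big(\xi_{n+1}(a)-A\xi_n(a)\big)\quad(n\ge0).
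\]
By \eqref{eq:trans}, for large $L$ we have $|e_{-1}|\le\epsilon$ and $\|w_0^a(0)\|_1\le3$. Hence
\[
a\mapsto-\sum_{n\ge-1}A^{-n-1}e_n(a)
\]
maps $\B$ continuously into itself. Let $a_*$ be a fixed point. We claim that, for all $n\ge0$,
\begin{equation}\label{eq:ind}
\xi_n(a_*)=-\sum_{j\ge n}A^{n-j-1}e_j(a_*),\qquad\LL(w_n^{a_*}(0))\le M .
\end{equation}
For $n=0$, this follows from the fixed point equation and the choice of $M$. Suppose that it holds for $n$. Then $|\xi_n(a_*)|\le1$. By \eqref{eq:good} and \eqref{eq:trans}, Lemma \ref{l:step} applies. Its first conclusion says that the retraction is inactive, so $\xi_{n+1}=A\xi_n+e_n$ at $a_*$. Its second conclusion gives $\LL(w_{n+1}^{a_*}(0))\le\gamma M+\|\K\|+1\le M$. This proves \eqref{eq:ind}.

\emph{Step 4: Conclusion.} By \eqref{eq:good} and \eqref{eq:gron}, $\|w_n^{a_*}\|_\ZZ\le C_1(M+1)$ for all $n$. Let $|a-a_*|\le\delta_n$. Then \eqref{eq:hold} gives, for all $j\le n$,
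\[
\sup_s\|v_j^a(s,\cdot-Y^j_s)-U_{L_j}(s)\|_1\le CL_j^{-\kappa}+L_j^{-1}.
\]
For large $L$, the truncation is thus inactive up to scale $n$, and $\|v_n^a(0)\|_{L^6}\ge\frac12\|\bar U(0)\|_{L^6}$. In the original variables,
\[
\tau^a>t_n,\qquad\|u^a(t_n)\|_{L^6}\ge cL_n^{1/2}.
\]
This identification with the true solution holds almost surely for all rational $a$, and extends to all $a$ by continuity. Letting $n\to\infty$ shows that $\Ev_{L^{-2}}(\Psi)$ occurs. Taking $a=a_*$ gives \eqref{eq:rate}.

Finally, $\{a\in\B:|a-a_*|\le\delta_n\}$ has measure at least $c\delta_n^D$. Take the least $n$ with $cL_n^{1/2}>\lambda$. Fubini's theorem gives \eqref{eq:fub} with $\beta=8(b+1)D$.\qed

\section{Transport operators generate all rotations}\label{s:rotations}

In this section we work on $\T^3$ with a saturating noise. The linear equation $\dot w=T_\sigma w$ generates a group $e^{tT_\sigma}$ on each Sobolev space of divergence-free fields, and this group is isometric in $L^2$. Let $\G_0$ be the group generated by the $e^{T_\sigma}$, with $\sigma$ in the span of the $\sigma_i$. Let $\G$ be its strong closure in the bounded operators on $V$. Then $\G$ is closed under composition.

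For a finite symmetric set $F\subset\Z^3\setminus\{0\}$, let $H_F\subset V$ consist of the fields with frequencies in $F$. Let $SO(H_F)$ be its rotation group for the $L^2$ product, acting as the identity on the other modes.

\begin{proposition}[All rotations are reachable]\label{p:rot}
For every $F$, we have $SO(H_F)\subset\G$.
\end{proposition}

\begin{proof}
By the Lie product formulas, the bounded operators $Z$ on $V$ with $e^{tZ}\in\G$ for all $t\in\R$ form a norm-closed Lie algebra $\tilde\g$. Let $\g$ consist of those that are $L^2$-skew and involve only finitely many modes. For $Z\in\g$, the curve $e^{sT_\sigma}Ze^{-sT_\sigma}$ lies in $\tilde\g$ and is differentiable in norm. Hence
\begin{equation}\label{eq:norm}
[T_\sigma,\g]\subset\g\qquad\text{for $\sigma=\alpha\cos(2\pi k\cdot x)$ or $\alpha\sin(2\pi k\cdot x)$, $k\in\N$, $\alpha\in k^\perp$}.
\end{equation}
Let $P_j$ be the orthogonal projection onto $j^\perp$. Let $E_j$ be the complex plane of fields $z\,e^{2\pi\mathrm ij\cdot x}$ with $z\cdot j=0$. For $k\in\N$ and $\alpha\in k^\perp$, the operator $T_{k,\alpha}=\p(e^{2\pi\mathrm ik\cdot x}\alpha\cdot\nabla)$ maps $E_j$ to $E_{j+k}$ by $z\mapsto2\pi\mathrm i(\alpha\cdot j)P_{j+k}z$.

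\smallskip
\emph{Step 1: Fourier multipliers.} Let $\sigma=\alpha\cos(2\pi k\cdot x)$ and $\eta=\alpha\sin(2\pi k\cdot x)$. For $z\perp j$ we have $P_jP_{j\pm k}z=z-|j\pm k|^{-2}(k\cdot z)P_jk$. It follows that $[T_\sigma,T_\eta]$ is the bounded multiplier
\[
M_{k,\alpha}(j)=2\pi^2\mathrm i\,(\alpha\cdot j)^2\,\frac{4\,j\cdot k}{|j-k|^2|j+k|^2}\;P_jk\otimes P_jk ,
\]
understood to vanish for $j\parallel k$.

Put $C(t)=e^{tT_\sigma}e^{tT_\eta}e^{-tT_\sigma}e^{-tT_\eta}$. Along the four legs of $C(t)$, the derivative of $\|w\|_1^2$ is $\pm q_\sigma(w,w)$ or $\pm q_\eta(w,w)$. By \eqref{eq:q}, these quantities vary by $O(t)\|w\|_1^2$. The first-order contributions therefore cancel, and $\|C(t)\|_{V\to V}\le1+O(t^2)$. On trigonometric polynomials, $C(t)=1+t^2M_{k,\alpha}+O(t^3)$. A telescoping sum now shows that $C(\sqrt{s/n})^n\to e^{sM_{k,\alpha}}$ strongly for $s\ge0$. Exchanging $\sigma$ and $\eta$ gives $s<0$. So the Lie algebra $\m$ generated by the $M_{k,\alpha}$ is contained in $\tilde\g$.

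\smallskip
\emph{Step 2: Isolating one frequency.} Fix independent $k_1,k_2\in\N$, and let $k_{\max}=\max_{k\in\N}|k|$. Call $j$ \emph{good} if:
\begin{itemize}
\item $j\cdot k\ne0$ for all $k\in\N$;
\item $j$ is not parallel to any nonzero lattice vector of length at most $10k_{\max}$;
\item $P_jk_1$ and $P_jk_2$ are neither parallel nor orthogonal.
\end{itemize}
These conditions hold outside the zero set of a nonzero polynomial. We claim that $\su(E_j)\subset\g$ for good $j$. Here $\su(E_j)$ acts by complex conjugation on $E_{-j}$, and by zero on the other modes.

Let $\pi_l:\m\to\su(E_l)$ be the traceless part of the multiplier at $l$. It is a Lie algebra homomorphism. The first and third conditions give two linearly independent elements in the image of $\pi_j$, so $\pi_j$ is onto.

Suppose that $\ker\pi_l\subset\ker\pi_j$. Then $\pi_j$ is $\pi_l$ followed by an isomorphism of $\su(2)$, which preserves the Killing form. Hence, for all $k\in\N$ and $\alpha\in k^\perp$, the quantity
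\[
(\alpha\cdot x)^2\,\frac{|x\cdot k|\,|P_xk|^2}{|x-k|^2|x+k|^2}
\]
takes the same value at $x=j$ and $x=l$. Varying $\alpha$ shows that $l\in\mathrm{span}(j,k)$. Using $k_1$ and $k_2$, we get $l=tj$, and so $|l|>10k_{\max}$. Along the ray $x=tj$, $t>0$, the logarithmic derivative of the quantity with respect to $\log t$ is
\[
3-\sum_\pm\frac{2x\cdot(x\pm k)}{|x\pm k|^2}\le3-\frac{32}9<0\qquad\text{for }|x|\ge10|k|.
\]
The quantity is even in $x$, so $l=\pm j$.

For every $l\ne\pm j$, the ideal $\pi_j(\ker\pi_l)$ of the simple algebra $\su(E_j)$ is thus nonzero, hence everything. The ideal $[\ker\pi_l,\ker\pi_l]$ vanishes at $l$ and still takes all values in $\su(E_j)$ at $j$. Taking iterated brackets of these ideals, we find elements of $\m$ that have a prescribed value $Z\in\su(E_j)$ at $j$ and vanish on any given finite set of other frequencies. Their exponentials are isometries of $V$, and they converge strongly to $e^{tZ}$ as the finite set grows. This proves the claim.

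\smallskip
\emph{Step 3: Paths in the lattice.} Call the edge $\{l,l+k\}$, with $k\in\N$, \emph{admissible} if $l\nparallel k$ and $l\cdot(l+k)\ne0$. For such an edge, $T_{k,\alpha}:E_l\to E_{l+k}$ is bijective for a suitable $\alpha$. We claim that there is $j$ such that $j$ and all $j+k$, $k\in\N$, are good, $\pm j\notin F$, and each $l\in F$ is joined to $j$ by an admissible path that avoids $-j$.

Each $l\ne0$ has an admissible edge that increases $|l|$: take $k\nparallel l$ with $k\cdot l\ge0$. Far from the origin, the condition $l\cdot(l+k)\ne0$ is automatic. There, a step with $l\parallel k$ can be replaced by the three steps $k',k,-k'$, where $k'\nparallel k$. Since $\N$ generates $\Z^3$, nearest neighbours far from the origin are joined by admissible paths of bounded length.

We can therefore join all points of $F$ to one distant point of the positive octant. From there we reach any $j$ with sufficiently large positive coordinates, while staying at bounded distance from that octant. This avoids $-j$. A nonzero polynomial cannot vanish at all such $j$, and the claim follows.

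\smallskip
\emph{Step 4: Propagation.} Let $(u,v)=\int u\cdot v$ be the complex bilinear pairing, and put $u\wedge v=u(v,\cdot)-v(u,\cdot)$. For every skew $T$ we have $[T,u\wedge v]=Tu\wedge v+u\wedge Tv$. By \eqref{eq:norm}, the $T_{k,\alpha}$ normalize the complexification $\g_\C$.

For good $l$, the algebra $\g_\C$ contains $\mathfrak s_l=\su(E_l)\otimes\C$. This subalgebra acts irreducibly on $E_l$ and on $E_{-l}$, and by zero elsewhere. It contains $u\wedge v$ whenever $u\in E_l$, $v\in E_{-l}$ and $(u,v)=0$.

Let $j$ be as in Step 3, and let $\{j,j+k\}$ be admissible. Take a nonzero $u\wedge v\in\mathfrak s_j$. Bracket it with $T=T_{k,\alpha}$, and then with $Z\in\mathfrak s_{j+k}$. Since $Tv\in E_{-j+k}$, the result is $ZTu\wedge v$. By irreducibility, $E_{j+k}\wedge E_{-j}\subset\g_\C$.

Next, suppose that $E_l\wedge E_{-j}\subset\g_\C$ and that $\{l,l+k\}$ is an admissible edge avoiding $\pm j$. Take $u\in E_l$ and $v\in E_{-j}$. Bracketing $u\wedge v$ with $T=T_{k,\alpha}$, and then with $Z\in\mathfrak s_j$, gives $Tu\wedge Zv$. So $E_{l+k}\wedge E_{-j}\subset\g_\C$.

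Following the paths of Step 3 backwards from their first visit to $j$, we get $E_l\wedge E_{-j}\subset\g_\C$ for all $l\in F$. By complex conjugation, $H_F\wedge H_{\{\pm j\}}\subset\g$. Finally, let $u,u'\in H_F$ be orthogonal, and let $v\in H_{\{\pm j\}}$ be a unit vector. Then $[u\wedge v,u'\wedge v]=\pm u\wedge u'$. Hence $\mathfrak{so}(H_F)\subset\g$.
\end{proof}

\section{Proof of the main results}

\subsection{Every smooth noise -- Proof of Theorem \ref{t:all}}
The disc $\Psi_L=u_*+b_L$ satisfies \eqref{eq:close} for large $L$. The quantitative assertions follow from \eqref{eq:bL} and Proposition \ref{p:disc}. For the density, apply the Borel-Cantelli lemma along $L=2^n$, for each $u_*$ in a countable dense set.\qed

\subsection{Small data -- Proof of Theorem \ref{t:small} and Corollary \ref{cor:tails}}
\emph{Step 1: The disc.} Choose $u_*\in\mathcal O\cap H_{F_0}$ for some $F_0$. Fix a space $\mathcal Y\subset V$ of dimension $D+1$, consisting of trigonometric polynomials with no frequencies in $F_0$. Neither choice depends on $L$, which we take large.

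Let $\tilde b$ be the projection of $b_L$ onto $H_{F\setminus F_0}$. By \eqref{eq:bL}, the modes of $b_L$ in $F_0$ tend to zero as $L\to\infty$. For $F$ large we therefore have $\|\tilde b-b_L\|_{C^{1/2}(\B;V)}\le1$. Choose $G_*\in SO(H_{F\setminus F_0})$ such that $G_*\mathcal Y$ contains the range of $\tilde b$, and put
\[
\Psi=u_*+G_*^{-1}\tilde b .
\]
Then $\Psi-u_*$ takes values in $\mathcal Y$ and is $O(L^{-1/4})$ in $L^2$. As $\mathcal Y$ is a fixed finite-dimensional space, the disc $\Psi$ lies in $\mathcal O$ for large $L$. Moreover, $G_*\Psi=u_*+\tilde b$. By Proposition \ref{p:rot}, there is $G\in\G_0$ with
\begin{equation}\label{eq:GPsi}
\|G\Psi-b_L\|_{C^{1/2}(\B;V)}\le\|u_*\|_1+2 .
\end{equation}

\emph{Step 2: The noise imitates $G$.} There is a piecewise linear path $h$ on $[0,1]$ such that $G$ is the time-one map of $\dot z=\sum_i\dot h^iT_iz$. Let $h_\delta(t)=h(t/\delta)$. Let $z^a$ solve this linear equation on $[0,\delta]$, with control $h_\delta$ and datum $\Psi(a)$. The $z^a$ are bounded in $H^3$ and Lipschitz in $a$, uniformly in $\delta$.

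Take $K'>1+\sup\|z^a\|_1$, and let $v^a$ solve \eqref{eq:cut} with level $K'$, control $h_\delta$ and datum $\Psi(a)$. The difference $w=v^a-z^a$ solves \eqref{eq:lin} with $w(0)=0$, $g_i=T_iz^a$ and
\[
f=\sum_i\dot h^i_\delta T_iw+f_1,\qquad\|f_1\|_0\lesssim1+\|w\|_2^{1/2}.
\]
By \eqref{eq:q} and \eqref{eq:ito},
\[
\dd\|w\|_1^2\le C\big(1+(1+|\dot h_\delta|)\|w\|_1^2\big)\dd t+\sum_im_i\,\dd W^i,\qquad|m_i|\le C(1+\|w\|_1)\|w\|_1 .
\]
The norm $\|\dot h_\delta\|_{L^1}$ does not depend on $\delta$. So the Gronwall and BDG inequalities give $\sup_{t\le\delta}\|w\|_1\to0$ in probability as $\delta\to0$, for each $a$.

By Lemma \ref{l:lip} and Kolmogorov's criterion, $a\mapsto v^a-z^a$ is bounded in probability in $C^{3/4}(\B;C([0,\delta];V))$, uniformly in $\delta$. It therefore tends to zero in probability in $C^{1/2}$. For small $\delta$, with probability at least $1/2$,
\[
\sup_{a\in\B,\,t\le\delta}\|v^a(t)\|_1<K',\qquad\|v^{\cdot}(\delta)-G\Psi\|_{C^{1/2}(\B;V)}\le1 .
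\]
This event is determined by the solutions with rational $a$. By Girsanov's theorem, it also has positive probability when the control is zero.

\emph{Step 3: Conclusion.} On that event, which belongs to $\F_\delta$, the truncation is inactive. By \eqref{eq:GPsi}, the family $a\mapsto u^a(\delta)$ satisfies \eqref{eq:close}, once $L^{1/4}\ge\|u_*\|_1+3$. We may assume that $\delta+L^{-2}\le T$. Apply Proposition \ref{p:disc} conditionally on $\F_\delta$. This gives $\P(\Ev_T(\Psi))>0$, together with
\[
\int_\B\P\big(\Sup_T(\Psi(a))>\lambda\big)\,\dd a\ge c\lambda^{-\beta},\qquad\lambda\ge1.
\]
Theorem \ref{t:small} and the first part of Corollary \ref{cor:tails} follow.

The map $u_0\mapsto\E\,\Sup_T(u_0)^{\beta+1}$ is lower semicontinuous on $V^\infty$, by Lemma \ref{l:lip} and Fatou's lemma. We have just shown that it is unbounded on every nonempty open set. By Baire's theorem, it is infinite on a dense $G_\delta$ set. It remains to intersect over $T=1/n$.\qed

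\subsection{The whole space -- Proof of Theorem \ref{t:R3}}\label{ss:R3}
On $\R^3$, the operator $\p\,\mathrm{div}$ is defined by separating low and high frequencies. The low-frequency part is a convolution with a kernel that is $O((1+|x|)^{-4})$. Such a convolution is bounded on $L^2_\omega$. Indeed, after conjugation by $\omega^{1/2}$, its kernel is dominated by an integrable convolution kernel where $1+|y|\le4(1+|x|)$, and is Hilbert-Schmidt elsewhere. The high-frequency part of a smooth multiplier of order zero is also bounded on $L^2_\omega$, since its kernel decays rapidly away from the origin.

Thus $\p\,\mathrm{div}:L^2_\omega\to H^{-1}_\omega$ is bounded, and on periodic fields it agrees with the operator on $\T^3$. For divergence-free $w$, we have $\sum\partial_j\partial_l(\sigma_i^jw^l)=\mathrm{div}(w\cdot\nabla\sigma_i)$. So $w\mapsto T_iw-\sigma_i\cdot\nabla w$ is bounded on $L^2_\omega$. Since $|\nabla\omega|\lesssim\omega$, we obtain for divergence-free $v,w$
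\begin{equation}\label{eq:w}
|\langle T_iv,w\rangle_\omega+\langle v,T_iw\rangle_\omega|\lesssim\|v\|_{L^2_\omega}\|w\|_{L^2_\omega}.
\end{equation}

For (1), take a disc $\Psi$ from Theorem \ref{t:all} with $\P(\Ev_T(\Psi))\ge1-\varepsilon$. For (2), take one from Theorem \ref{t:small} in a small $C^{k+2}$ neighbourhood of zero. Write $\Psi(a)=\mathrm{curl}\,\psi^a$, where $\psi^a=(-\Delta)^{-1}\mathrm{curl}\,\Psi(a)$.

Let the sequence $(a_n)$ visit each point of $\B\cap\mathbb Q^D$ infinitely often. Choose $x_n\in\Z^3$ and cutoffs $\chi_n$ equal to $1$ on $B_n(x_n)$, with disjoint supports and uniformly bounded derivatives. Set
\[
u_0=\sum_n\mathrm{curl}(\chi_n\psi^{a_n}).
\]
This field belongs to $C_b^\infty$, and in case (2) it satisfies $\|u_0\|_{C^k}\le\varepsilon$.

Let $u$ be a bounded solution from $u_0$ up to $\vartheta$. Let $\vartheta_K$ be the minimum of $\vartheta$ and the first time at which $\|u\|_{L^\infty}$ exceeds $K$. Fix a rational $a$, and consider the indices $n$ with $a_n=a$. The noise is periodic, so $u(\cdot+x_n)$ solves the same equation. Let $w=u(\cdot+x_n)-u^a$. We apply It\^o's formula, and use \eqref{eq:w} with $v=T_iw$ for the correction terms. Before $\vartheta_K\wedge\tau^a$, this gives
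\[
\dd\|w\|_{L^2_\omega}^2\le C\big(1+K^2+\|u^a\|_{L^\infty}^2\big)\|w\|_{L^2_\omega}^2\,\dd t+\dd(\text{local martingale}),
\]
where the terms containing $\nabla w$ have been absorbed by the viscosity. The coefficient is locally integrable on $[0,\tau^a)$, and $\|w(0)\|_{L^2_\omega}\to0$ as $n\to\infty$. After localization, the maximal inequality for supermartingales shows that $w\to0$ in $L^2_\omega$, locally uniformly in time, in probability.

Consequently, almost surely, $|u^a(t)|\le K$ for all $t<\vartheta_K\wedge\tau^a$ and all rational $a$. On $\{\vartheta\ge T\}$ we have $\vartheta_K\ge T$ for some integer $K$, and then $\Ev_T(\Psi)$ does not occur. Hence $\P(\vartheta\ge T)\le1-\P(\Ev_T(\Psi))$.\qed

\end{document}
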